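\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\advance\textwidth by 3.2cm
\advance\oddsidemargin by -1.6cm \advance\evensidemargin by -1.6cm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\hA}{\hat{A}}
\newcommand{\id}{\mathrm{I}}

\begin{document}

\title[A short proof of backward uniqueness for SPDEs]{A short proof of backward uniqueness for parabolic SPDEs}
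\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the backward uniqueness theorem of Brze\'zniak and Neklyudov for semilinear parabolic SPDEs with linear, possibly gradient, noise. The proof multiplies two energy identities by the same integrating factor and stops when the solution leaves a cone. It needs no It\^o formula for a quotient or a logarithm, no change of measure and no moment estimates. The result is a pathwise statement which contains both of their backward uniqueness theorems. The same calculation gives the existence of the spectral limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{sec:intro}

Backward uniqueness for a parabolic equation says that a nonzero solution cannot be dissipated completely in finite time. For deterministic equations in a Hilbert space, the classical references are Lions and Malgrange \cite{LM}, Agmon and Nirenberg \cite{AN}, Bardos and Tartar \cite{BT} and Ghidaglia \cite{Gh}. The usual proof bounds the Dirichlet quotient $\lb Au,u\rb/|u|^2$ from above and then bounds $\log|u|$ from below.

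Brze\'zniak and Neklyudov \cite{BN} extended this method to abstract SPDEs whose noise may contain first order derivatives of the solution. Their main result, \cite[Theorem 1.2]{BN}, requires an exponential moment of the process which controls the nonlinearity. A second result, \cite[Theorem 1.5]{BN}, trades that moment for further conditions on the noise.\footnote{Statement numbers refer to the preprint. We have not consulted the journal version \cite{BN13}, which is devoted to linear equations.} The later proofs known to us concern noise of order zero. L\"u \cite{Lu} uses a Carleman estimate. Barbu and R\"ockner \cite{BR} transform a semilinear equation into a random PDE, as is also done in \cite{KM,BDZZ}. For the tamed Navier--Stokes equations they apply the It\^o formula to a regularised quotient and a regularised logarithm.

The It\^o calculus for these two functions is also what makes the proof in \cite{BN} long. The quotient is regularised, projected and differentiated twice. The resulting cross variations are removed by a change of measure, and moment estimates are needed to pass to the limit and to take expectations. Here we work only with the quadratic quantities $h=|u|^2$ and $g=\lb Su,u\rb$, where $S$ is a coercive operator attached to the equation. They satisfy
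\[
dh=-2ah\,dt+h\,dN_1,\qquad dg\le (b-2a)g\,dt+dN_2 ,
\]
where $b$ is integrable and $N_1,N_2$ are local martingales. We have no bound on the rate $a$, but it is the same in both relations, and the factor $W=\exp(2\int a)$ removes it from both. Since $W$ has finite variation, no It\^o corrections arise. Thus $Wh$ is an exponential martingale, which stays positive, and $e^{-\int b}Wg$ is a nonnegative local supermartingale, which stays finite. Comparing the two at the first time when $g\ge mh$, for large $m$, proves the theorem.

Several ingredients are borrowed. The orthogonality behind the inequality for $g$ is that of the deterministic proofs \cite{BT,Gh}. The exponential martingale and the weight $e^{-\int b}$ occur in \cite{BN}, and the weight also in \cite{BR}. Indeed, up to the factor $h(0)$, our supermartingale corresponds to the process $S_\eps$ of \cite{BN} with $\eps=0$. The stopping argument is of the kind used in Khasminskii's test for non-explosion. The simplification comes from constructing the supermartingale with $W$ instead of dividing by $h$, and from the choice of the stopping time.

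The rest of this section contains the notation, the assumptions and the results. Section \ref{sec:bu} proves backward uniqueness and Section \ref{sec:sl} treats the spectral limit. Section \ref{sec:ex} gives an application and examples concerning the hypotheses. Appendix \ref{app:R3} removes a technical condition used in \cite{BN}, and Appendix \ref{app:known} states the textbook facts on which we rely.

\medskip

Let $w$ be an $\R^d$-valued Wiener process on a complete filtered probability space. Let $V\subset H\subset V'$ be a Gelfand triple of real separable Hilbert spaces. We write $\|\cdot\|$ and $|\cdot|$ for the norms of $V$ and $H$, $(\cdot,\cdot)$ for the scalar product of $H$, and $\lb\cdot,\cdot\rb$ for the duality. The letter $c$ denotes a constant which may change from one occurrence to the next.

Let $\hA$ be the positive selfadjoint operator in $H$ associated with the scalar product of $V$. As in \cite{BN}, we take an orthonormal basis $(e_i)$ of $H$ consisting of eigenvectors of $\hA$.\footnote{This is no restriction. Rounding the spectrum of $\hA$ up to integers gives an operator with such a basis, and replaces the norms of $V$ and $D(\hA)$ by equivalent ones.} The orthogonal projections $P_N$ onto the span of $e_1,\dots,e_N$ are contractions, and converge strongly to the identity, in each of the spaces $V'$, $H$, $V$ and $D(\hA)$.

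We consider the equation
\begin{equation}\label{eq:spde}
du+\big(A(t)u+F(t,u)\big)\,dt+\sum_{k=1}^d B_k(t)u\,dw^k=0,\qquad t\in[0,T].
\end{equation}
Here $A(t)\in\cL(V,V')$, and $B_k(t)$ is bounded from $V$ to $H$ and from $H$ to $V'$. Hence $B_k(t)^*$ has the same two properties. The map $F:[0,T]\times V\to V'$ may be random. Put
\[
\tA(t)=A(t)-\frac12\sum_k B_k(t)^*B_k(t).
\]
For $L\in\cL(V,V')$ let $D(L)=\{x\in V:Lx\in H\}$. The domains $D(A(t))=D(A)$ and $D(\tA(t))=D(\hA)$ are assumed not to depend on $t$.

\begin{definition}
A solution of \eqref{eq:spde} is an adapted process $u$ with paths in $C([0,T];H)\cap L^2(0,T;V)$ such that $F(\cdot,u)$ is progressively measurable with paths in $L^1(0,T;V')$, and the integrated form of \eqref{eq:spde} holds in $V'$ almost surely.
\end{definition}

The following assumptions, and their labels, come from \cite{BN}.

\begin{trivlist}
\item[\textbf{(AC0)}] The functions $A:[0,T]\to\cL(V,V')$ and $B_k:[0,T]\to\cL(V,H)$ are bounded and strongly measurable.
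\item[\textbf{(AC1)}] There are operators $\tA'(t)\in\cL(V,V')$ such that, for $x,y\in V$, the function $\lb\tA(\cdot)x,y\rb$ is absolutely continuous with derivative $\lb\tA'(\cdot)x,y\rb$.
\item[\textbf{(AC2)}] For some $\alpha>0$ and $\lambda\in\R$,
\[
2\lb A(t)x,x\rb+\lambda|x|^2\ge\alpha\|x\|^2+\sum_k|B_k(t)x|^2,\qquad x\in V.
\]
\item[\textbf{(AC3)}] For some $\phi\in L^\infty(0,T)$ we have $\sum_k|(B_k(t)x,x)|\le\phi(t)|x|^2$, $x\in V$.
\item[\textbf{(AC4)}] For some $K_1\in L^2(0,T)$ and some nonnegative $K_2\in L^1(0,T)$ we have $\sum_kB_k^*[\tA,B_k]\le K_1\id+K_2\tA$, that is,
\[
\sum_k\lb[\tA(t),B_k(t)]x,B_k(t)x\rb\le K_1(t)|x|^2+K_2(t)\lb\tA(t)x,x\rb,\qquad x\in D(A).
\]
\item[\textbf{(AC5)}] For some constants $L_1,L_2$ we have $\sum_k\|B_k(t)x\|\le L_1|A(t)x|+L_2|x|$, $x\in D(A)$.
\end{trivlist}

By (AC5), $B_kx\in V$ and $\tA x\in H$ for $x\in D(A)$, so the form in (AC4) is well defined. Assumption (AC6) of \cite{BN} follows from (AC0). Their assumption (AC7), which bounds $|\lb\tA x,B_kx\rb|$ by a multiple of $|\lb\tA x,x\rb|$, will not be needed.

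Three further conditions are used in \cite{BN} without being listed.

\begin{trivlist}
\item[\textbf{(R1)}] The operators $\tA(t)$ are symmetric. This is used when $\lb\tA P_Nx,P_Nx\rb$ is differentiated by means of \cite[Lemma A.10]{BN}.
\item[\textbf{(R2)}] The norm $\|\tA'(t)\|$ in $\cL(V,V')$ is integrable on $[0,T]$. This is the function $K_6$ in the proof of \cite[Lemma 2.2]{BN}.
\item[\textbf{(R3)}] We have $D(A)=D(\hA)$ and $|A(t)x|+|\tA(t)x|\le c|\hA x|$, uniformly in $t$. This is used in the proof of \cite[Lemma 2.3]{BN}.
\end{trivlist}

\begin{theorem}\label{thm:bu}
Assume \textup{(AC0)--(AC5)} and \textup{(R1)--(R3)}. Let $u$ be a solution of \eqref{eq:spde} and $n$ a progressively measurable process such that, almost surely,
\begin{gather}
u\in C([0,T];V)\cap L^2(0,T;D(\hA)),\label{eq:reg}\\
\int_0^Tn^2\,dt<\infty,\qquad |F(t,u(t))|\le n(t)\|u(t)\|\quad\text{for a.e. }t.\label{eq:F}
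\end{gather}
Then almost every path has the following property: if $u(t)=0$ for some $t\in[0,T]$, then $u(s)=0$ for all $s\le t$. In particular, if $u(T)=0$ a.s., then $u=0$ on $[0,T]$ a.s.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{BN} one assumes in addition that $\E\sup_t\|u\|^{2+\delta_0}$, $\E\int_0^T|\hA u|^2dt$ and $\E\exp(\kappa\int_0^Tn^2dt)$ are finite, for some $\delta_0>0$ and $\kappa>2+4/\delta_0$. In \cite[Theorem 1.5]{BN} the last of these conditions is replaced by (AC7) and $K_1=0$. Theorem \ref{thm:bu} therefore contains both results.
\end{remark}

\begin{remark}
Listing (R1)--(R3) does not weaken the result. If either (R1) or (R2) is omitted, the two theorems of \cite{BN} are false, even without noise (Example \ref{ex:R12}). Condition (R3) is only a convenience, and Proposition \ref{prop:R3} removes it.
\end{remark}

As a by-product we obtain the spectral limit.

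\begin{theorem}\label{thm:sl}
Let the hypotheses of Theorem \ref{thm:bu} hold for every $T$, with $\alpha$ and $\lambda$ independent of $T$. Suppose that, almost surely, $u(0)\ne0$ and
\begin{equation}\label{eq:global}
\int_0^\infty\big(\|\tA'\|+|K_1|+K_2+\phi^2+n^2\big)\,dt<\infty .
\end{equation}
Let $\tA_\infty$ be the limit of $\tA(t)$ in $\cL(V,V')$ as $t\to\infty$, regarded as a selfadjoint operator in $H$. Then, almost surely, $\lb\tA(t)u(t),u(t)\rb/|u(t)|^2$ converges to a point of $\sigma(\tA_\infty)$.
\end{theorem}

\begin{remark}
This is a version of \cite[Theorem 1.7]{BN} without (AC7) and without $K_1=0$. It makes explicit two conditions which the proof there uses: (AC2) holds uniformly in time, and the global form of (AC3) is $\phi\in L^2(0,\infty)$. With only $\phi\in L^\infty(0,\infty)$ the limit need not exist (Example \ref{ex:phi}).
\end{remark}

\section{Proof of Theorem \ref{thm:bu} on backward uniqueness}\label{sec:bu}

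We write $f=F(\cdot,u)$ and usually omit the time variable. We may assume that $\lambda\ge0$ and $n\ge0$. Put $S=\tA+\frac\lambda2\id$. Then (AC2) and (AC4) give
\begin{align}
\lb Sx,x\rb&\ge\tfrac\alpha2\|x\|^2, && x\in V,\label{eq:coer}\\
\lb\tA'x,x\rb+\sum_k\lb[S,B_k]x,B_kx\rb&\le K\lb Sx,x\rb, && x\in D(A),\label{eq:comm}
\end{align}
where $K=c(\|\tA'\|+|K_1|)+K_2$ is integrable by (R2). Define
\[
h=|u|^2,\qquad g=\lb Su,u\rb,\qquad b=K+\frac{2n^2}{\alpha},
\]
\[
a=\frac{\lb\tA u+f,u\rb}{h},\qquad \rho_k=\frac{(B_ku,u)}{h},\qquad r=Su-\frac gh\,u,
\]
with $a$, $\rho_k$ and $r$ equal to zero where $u=0$. The processes $h$ and $g$ are continuous, and $b$ has integrable paths. By the drift of an It\^o process we mean the coefficient of $dt$.

\begin{lemma}\label{lem:drift}
The processes $h$ and $g$ are It\^o processes. If $\gamma$ is the drift of $g$, then
\begin{align}
dh&=-2ah\,dt-2h\sum_k\rho_k\,dw^k,\label{eq:h}\\
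\gamma+2ag&\le bg-|r|^2.\label{eq:g}
\end{align}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:bu}]
By (AC3) we have $\sum_k\rho_k^2\le\phi^2$. Hence
\[
M(t)=\exp\Big(-2\sum_k\int_0^t\rho_k\,dw^k-2\sum_k\int_0^t\rho_k^2\,ds\Big)
\]
is continuous and positive on $[0,T]$, and so
\[
\xi:=\min_{0\le t\le T}e^{-\int_0^tb\,ds}M(t)>0\quad\text{a.s.}
\]

Fix $m>0$ and let $\tau=T\wedge\inf\{t:g(t)\ge mh(t)\}$. Before $\tau$ we have $h>0$ and $g/h<m$. By \eqref{eq:F} and \eqref{eq:coer},
\begin{equation}\label{eq:a}
|a|\le\frac gh+\frac\lambda2+n\Big(\frac{2g}{\alpha h}\Big)^{1/2},
\end{equation}
so $a$ is integrable on $[0,\tau]$. On this closed interval we can therefore define
\[
W(t)=\exp\Big(2\int_0^ta\,ds\Big),\qquad Z(t)=e^{-\int_0^tb\,ds}\,W(t)g(t).
\]
The product rule and \eqref{eq:h} give $d(Wh)=-2Wh\sum_k\rho_k\,dw^k$, that is,
\begin{equation}\label{eq:Wh}
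Wh=h(0)M\quad\text{on }[0,\tau].
\end{equation}
The product rule and \eqref{eq:g} show that the nonnegative process $Z$ has nonpositive drift. By Fatou's lemma (Proposition \ref{prop:known}(b)),
\begin{equation}\label{eq:EZ}
\E\,\frac{Z(\tau)}{1+g(0)}\le1 .
\end{equation}

Let $\Gamma$ be the event that $u$ has a zero in $[0,T]$. At a zero of $u$ the inequality $g\ge mh$ holds, since both sides vanish. Hence on $\Gamma$ we have $g(\tau)\ge mh(\tau)$, and \eqref{eq:Wh} gives $Z(\tau)\ge m\,\xi\,h(0)$. Thus \eqref{eq:EZ} implies
\[
\E\Big[\mathbf 1_\Gamma\,\frac{\xi\,h(0)}{1+g(0)}\Big]\le\frac1m .
\]
The left side does not depend on $m$, so $u(0)=0$ a.s. on $\Gamma$.

The same argument applies on $[s,T]$ for each rational $s\in[0,T)$. So, outside one null set, $u(t)=0$ implies $u(s)=0$ for all rational $s<t$, and by continuity for all $s\le t$.
\end{proof}

For the proof of Lemma \ref{lem:drift} we need the usual energy identity, which we include for completeness.

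\begin{lemma}\label{lem:ito}
For $G=\id$ and for $G=S$, with $G'=0$ and $G'=\tA'$ respectively,
\begin{equation}\label{eq:ito}
d\lb Gu,u\rb=\Big(\lb G'u,u\rb-2(Au+f,Gu)+\sum_k\lb GB_ku,B_ku\rb\Big)dt-2\sum_k\lb Gu,B_ku\rb\,dw^k .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\lb Ge_i,e_j\rb$ is symmetric and its entries are absolutely continuous. The product rule for real It\^o processes therefore gives \eqref{eq:ito} with $u$, $Au+f$ and $B_ku$ replaced by their images under $P_N$.

By \eqref{eq:reg}, \eqref{eq:F}, (R3) and (AC5), almost surely $Au+f\in L^2(0,T;H)$ and $B_ku\in L^2(0,T;V)$. Hence, as $N\to\infty$, the four integrands converge for a.e.\ $t$ to those in \eqref{eq:ito}. They are bounded by constant multiples of
\[
\|\tA'\|\,\|u\|^2,\qquad |Au+f|\,|\hA u|,\qquad \|B_ku\|^2,\qquad \|u\|\,\|B_ku\| .
\]
Almost surely the first three bounds are in $L^1(0,T)$ and the last is in $L^2(0,T)$. Dominated convergence and Proposition \ref{prop:known}(a) give \eqref{eq:ito}.
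\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Substitute $A=\tA+\frac12\sum_kB_k^*B_k$ in \eqref{eq:ito}. For $G=\id$ this gives \eqref{eq:h}. For $G=S$ it gives, in view of \eqref{eq:comm},
\[
\gamma=\lb\tA'u,u\rb+\sum_k\lb[S,B_k]u,B_ku\rb-2(\tA u+f,Su)\le Kg-2(\tA u+f,Su).
\]
Where $u=0$, both sides of \eqref{eq:g} vanish. Elsewhere $r$ is orthogonal to $u$ and $\tA u-r$ is a multiple of $u$, so $(\tA u,r)=|r|^2$. Therefore
\[
\gamma+2ag\le Kg-2(\tA u+f,r)=Kg-2|r|^2-2(f,r)\le Kg+|f|^2-|r|^2 .
\]
Finally, $|f|^2\le 2n^2g/\alpha$ by \eqref{eq:F} and \eqref{eq:coer}.
\end{proof}

The proof of Theorem \ref{thm:bu} is complete.

\section{Proof of Theorem \ref{thm:sl} on the spectral limit}\label{sec:sl}

By Theorem \ref{thm:bu}, almost every path of $u$ has no zero, so $\Lambda=g/h$ is continuous on $[0,\infty)$. By \eqref{eq:a}, $a$ is locally integrable. Thus $W$ and $Z$ are defined, and \eqref{eq:Wh} holds, for all $t\ge0$.

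\medskip
\noindent\textbf{Step 1:} \emph{$\Lambda$ converges.} Put $R(t)=h(0)e^{-\int_0^tb\,ds}M(t)$. By \eqref{eq:global} and Proposition \ref{prop:known}(c), $R$ has a finite positive limit a.s. By \eqref{eq:Wh} we have $Z=R\Lambda$, and by \eqref{eq:g} the nonnegative process
\[
Z(t)+\int_0^tR\,\frac{|r|^2}{h}\,ds
\]
has nonpositive drift. It therefore has a finite limit a.s. The integral is increasing and bounded, so both summands converge. Consequently $\Lambda$ has a finite limit $\Lambda_\infty$, and $\int_0^\infty|r|^2/h\,dt<\infty$.

\medskip
\noindent\textbf{Step 2:} \emph{the limit lies in the spectrum.} This step follows \cite{BN}. Fix a path and choose $t_j\to\infty$ with $|r(t_j)|/|u(t_j)|\to0$. The vectors $v_j=u(t_j)/|u(t_j)|$ satisfy $(S(t_j)-\Lambda(t_j))v_j\to0$ in $H$, and they are bounded in $V$ by \eqref{eq:coer}. With $S_\infty=\tA_\infty+\frac\lambda2\id$ it follows that $(S_\infty-\Lambda_\infty)v_j\to0$ in $V'$.

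If $\Lambda_\infty$ were not in $\sigma(S_\infty)$, then $S_\infty-\Lambda_\infty$ would be an isomorphism of $V$ onto $V'$ by the spectral theorem. This contradicts $|v_j|=1$. Subtracting $\lambda/2$ finishes the proof.\qed

\section{An application and examples}\label{sec:ex}

\subsection{SPDEs with a quadratic nonlinearity}
Since no moment of $n$ is required, equations of Navier--Stokes type need no additional condition on the noise.

\begin{corollary}
Assume \textup{(AC0)--(AC5)} and \textup{(R1)--(R3)}. Let $F(t,x)=\mathcal B(x,x)$, where $\mathcal B:V\times V\to V'$ is bounded and bilinear and satisfies $|\mathcal B(x,y)|+|\mathcal B(y,x)|\le c\|x\|\,|\hA y|$. Let $u_1,u_2$ be solutions of \eqref{eq:spde} satisfying \eqref{eq:reg}. Then, almost surely, if $u_1$ and $u_2$ agree at some time, they agree at all earlier times.
\end{corollary}

\begin{proof}
The difference $u=u_1-u_2$ solves \eqref{eq:spde} with the term $\mathcal B(u_1,u)+\mathcal B(u,u_2)$ in place of $F$. Apply Theorem \ref{thm:bu} with $n=c(|\hA u_1|+|\hA u_2|)$.
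\end{proof}

\subsection{Necessity of the unlisted conditions}
The first example sends the solution to higher and higher modes, in the spirit of Pli\'s \cite{Pl} and Miller \cite{Mi}.

\begin{example}\label{ex:R12}
Let $T=1$, $B_k=0$ and $q=5/4$. Let $H=\bigoplus_{j\ge0}\R^{j+1}$, and let $\hA$ be multiplication by $q^j$ on the $j$-th summand. For $t\in[0,1)$ put
\[
\theta(t)=(1-t)^{-2},\qquad \chi_j=\big(1-|\log_q\theta-j|\big)^+ .
\]
The functions $\chi_j$ add up to $1$, at most two of them are nonzero at a time, and $|\chi_j'|\le c\sqrt\theta$. The support of $\chi_j$ is the interval $I_j=\{q^{j-1}\le\theta\le q^{j+1}\}$.

Below we choose $A$ and smooth functions $v_j$, with values in the $j$-th summand, such that
\begin{equation}\label{eq:vj}
1\le|v_j|\le2,\qquad |v_j'|\le c\sqrt\theta,\qquad |(A-\theta)v_j|\le1\qquad\text{on }I_j .
\end{equation}
Given these, set $u=e^{-\sqrt\theta}\sum_j\chi_jv_j$ on $[0,1)$ and $u(1)=0$. Then $u\in C([0,1];D(\hA))$ and $u(0)\neq0$. Since $(\sqrt\theta)'=\theta$,
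\[
|u'+Au|=e^{-\sqrt\theta}\Big|\sum_j\big(\chi_j'v_j+\chi_jv_j'+\chi_j(A-\theta)v_j\big)\Big|\le c\sqrt\theta\,e^{-\sqrt\theta}\le c\|u\| .
\]
So $u$ solves \eqref{eq:spde} with the linear term $F(t,x)=-(x,u)_V\|u\|^{-2}(u'+Au)$, which satisfies \eqref{eq:F} with a constant $n$. Backward uniqueness thus fails. In both of the following cases, (AC0)--(AC7) with $K_1=0$ and (R3) hold.

\smallskip
(i) \emph{Only \textup{(R1)} fails.} On the $j$-th summand let $A=q^j(\id+\frac12U)$, where $U(x_0,\dots,x_j)=(x_1,\dots,x_j,0)$. This operator does not depend on time, and $\lb Ax,x\rb\ge\frac12\|x\|^2$. Take $v_j=(1,z,\dots,z^j)$ with $z=2(q^{-j}\theta-1)$. On $I_j$ we have $|z|\le\frac12$, $|z'|\le5\sqrt\theta$ and $|(A-\theta)v_j|=\frac12q^j|z|^{j+1}$. This gives \eqref{eq:vj}.

\smallskip
(ii) \emph{Only \textup{(R2)} fails.} On the $j$-th summand let $A(t)$ be multiplication by
\[
\theta_j(t)=\min\{\max\{\theta(t),q^{j-1}\},q^{j+1}\},
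\]
and let $v_j$ be a fixed unit vector. Then \eqref{eq:vj} is clear. Each $A'(t)$ has finite rank, and each $q^{-j}\theta_j$ is monotone with values in $[q^{-1},q]$. Hence $\int_0^1|\lb A'x,y\rb|\,dt\le\|x\|\,\|y\|$, and (AC1) holds.
\end{example}

\begin{example}\label{ex:phi}
Let $H=V=\R^2$, $d=1$, $F=0$, $A=\operatorname{diag}(\frac12,1)$ and $B_1=\operatorname{diag}(1,0)$. Then $\tA=\operatorname{diag}(0,1)$ and $\tA B_1=B_1\tA=0$. So (AC4) and (AC7) hold with zero coefficients, and (AC3) holds with $\phi=1$. For the solution $u(t)=e^{-t}(e^{-w(t)},1)$,
\[
\frac{\lb\tA u,u\rb}{|u|^2}=\frac1{1+e^{-2w(t)}},
\]
which almost surely has no limit as $t\to\infty$.
\end{example}

\appendix

\section{Removal of condition (R3)}\label{app:R3}

This appendix is not needed in the setting in which \cite{BN} works. Step 1 below is a standard perturbation argument. The idea of transferring an inequality like (AC4) to Yosida approximations is known from the theory of quantum dynamical semigroups; compare \cite{CF}.

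\begin{proposition}\label{prop:R3}
Theorem \ref{thm:bu} remains true without \textup{(R3)}, and with \eqref{eq:reg} weakened to $u\in C([0,T];V)$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:bu}. Only \eqref{eq:h} and \eqref{eq:EZ} have to be justified again.

\smallskip
\noindent\textbf{Step 1:} \emph{$D(S(t))=D(A)$.} Here $t$ is fixed and the constants may depend on it. Put $Q=\frac12\sum_kB_k^*B_k$ and $S_s=S+sQ$ for $0\le s\le1$. For $x\in D(A)$, coercivity gives $\|x\|\le c|S_sx|$. With (AC4) we obtain
\[
c^{-1}|Qx|^2\le\sum_k\lb SB_kx,B_kx\rb\le2(Sx,Qx)+c\|x\|^2\le2(S_sx,Qx)+c|S_sx|^2 .
\]
Hence $|Qx|+|S_1x|\le c|S_sx|$, uniformly in $s$. By the Lax--Milgram lemma, $S_1=A+\frac\lambda2\id$ maps $D(A)$ onto $H$. By Proposition \ref{prop:cont}, applied with the norm $|S_1x|$ on $D(A)$, so does $S_0=S$. Since $S$ is injective on $V$, the claim follows.

\smallskip
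\noindent\textbf{Step 2:} \emph{the energy identity.} For $\eps>0$ let $J=(\id+\eps S)^{-1}\in\cL(V',V)$ and $G=SJ=(\id-J)/\eps$. We have $G(t)-G(s)=J(t)(S(t)-S(s))J(s)$, and $J$ is norm continuous. Summing over partitions, we see that $(Ge_i,e_j)$ is absolutely continuous with derivative $(G'e_i,e_j)$, where $G'=J\tA'J$.

Both $\id$ and $G$ are bounded on $H$ and on $V$, uniformly in $t$. So the proof of Lemma \ref{lem:ito} applies to them, with $(Au+f,Gu)$ read as a duality and with the bounds
\[
\|\tA'\|\,\|u\|^2,\qquad\|Au+f\|_{V'}\|u\|,\qquad|B_ku|^2,\qquad|u|\,|B_ku| .
\]
In particular, \eqref{eq:h} holds. Put $x=Ju\in D(A)$ and $y=Sx=Gu\in V$, so that $u=x+\eps y$. The drift of $g_\eps=(Gu,u)$ is
\[
\gamma_\eps=\lb\tA'x,x\rb+\sum_k\big((GB_ku,B_ku)-(B_ku,B_ky)\big)-2\lb\tA u+f,y\rb .
\]

\smallskip
\noindent\textbf{Step 3:} \emph{the drift inequality.} For $z\in H$ we have
\[
(Gz,z)=\min_{v\in V}\big\{\lb Sv,v\rb+\eps^{-1}|z-v|^2\big\},
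\]
and the minimum is attained at $v=Jz$. For $z=u$ this gives $\lb Sx,x\rb\le g_\eps\le g$. For $z=B_ku$ and $v=B_kx$ it gives
\[
(GB_ku,B_ku)-(B_ku,B_ky)\le\lb SB_kx,B_kx\rb-(B_kx,B_ky)=\lb[S,B_k]x,B_kx\rb .
\]
Thus $\gamma_\eps\le Kg-2\lb\tA u+f,y\rb$ by \eqref{eq:comm}.

Where $u\ne0$, put $\mu=g_\eps/h\in(0,1/\eps)$ and $r_\eps=y-\mu u$. Then $r_\eps$ is orthogonal to $u$, and $(\id+\eps S)r_\eps=(1-\eps\mu)Su-\mu u$. Pairing this identity with $r_\eps$ shows that $|r_\eps|^2\le\lb Su,r_\eps\rb=\lb\tA u,r_\eps\rb$. Therefore
\[
\gamma_\eps+2ag_\eps\le Kg-2\lb\tA u+f,r_\eps\rb\le Kg+|f|^2\le bg .
\]
Where $u=0$, both ends of this inequality vanish.

\smallskip
\noindent\textbf{Step 4:} \emph{the limit.} By Step 3, the drift of $Z_\eps=e^{-\int b}Wg_\eps$ on $[0,\tau]$ is at most $b(Z-Z_\eps)$. Let $\sigma_l=\tau\wedge\inf\{t\le\tau:\int_0^tbZ\,ds\ge l\}$. Localising the stochastic integral and using Fatou's lemma, we get
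\[
\E\,\frac{Z_\eps(\sigma_l)}{1+g(0)}\le1+\E\int_0^{\sigma_l}b\,(Z-Z_\eps)\,ds .
\]
By the spectral theorem, $Z_\eps$ increases to $Z$ as $\eps\downarrow0$, so the last term tends to zero by dominated convergence. On almost every path, $\sigma_l=\tau$ for large $l$. Letting first $\eps\to0$ and then $l\to\infty$, we obtain \eqref{eq:EZ} from Fatou's lemma.
\end{proof}

\section{Standard results used in the proofs}\label{app:known}

For the first proposition see \cite[Chapters II, IV and IX]{RY}. All integrands in it are $\R^d$-valued and progressively measurable, with locally square integrable paths.

\begin{proposition}\label{prop:known}
\textup{(a)} If $\int_0^T|\eta_N-\eta|^2dt\to0$ a.s., then $\int_0^t\eta_N\cdot dw\to\int_0^t\eta\cdot dw$ in probability, uniformly on $[0,T]$.

\textup{(b)} If $Y$ is a nonnegative It\^o process with nonpositive drift, then $Y/(1+Y(0))$ is a supermartingale, by localisation and Fatou's lemma. Hence $\E[Y(\tau)/(1+Y(0))]\le1$ for every bounded stopping time $\tau$. If $Y$ is defined for all $t\ge0$, it has a finite limit a.s.

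\textup{(c)} The only solution of $dX=X\eta\cdot dw$ with a given initial value is
\[
X(t)=X(0)\exp\Big(\int_0^t\eta\cdot dw-\frac12\int_0^t|\eta|^2ds\Big).
\]
If $\int_0^\infty|\eta|^2ds<\infty$ a.s., the exponential has a finite positive limit a.s.
\end{proposition}

The second proposition is the method of continuity \cite[Theorem 5.2]{GT}. It is used only in Appendix \ref{app:R3}.

\begin{proposition}\label{prop:cont}
Let $S_0,S_1:X\to Y$ be bounded operators between Banach spaces, and put $S_s=(1-s)S_0+sS_1$. If $\|x\|_X\le c\|S_sx\|_Y$ for all $x\in X$ and $s\in[0,1]$, then $S_0$ is surjective if and only if $S_1$ is.
\end{proposition}

\end{document}
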